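\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\spec}{\mathrm{Spec}\:}
\newcommand{\eps}{\varepsilon}

\title{Realizability of tropical morphisms between Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

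\begin{document}

\begin{abstract}
The Berkovich analytification is the universal tropicalization, and as such it carries an integral affine structure. We prove that at this level the obstructions to realizing a tropical morphism disappear, except for maps that pass through curves. Precisely, let $\varphi$ be an integral affine map, preserving classical points, from a connected normal Berkovich space without boundary to another Berkovich space. Then either $\varphi$ maps a neighbourhood of every smooth classical point into a curve, or $\varphi$ is induced, up to a power of the absolute value, by a unique morphism of ringed spaces. The two ground fields are arbitrary algebraically closed complete non-trivially valued fields, and no relation between them is assumed. It follows that non-degenerate affine families of semivaluations come from ring homomorphisms, that non-degenerate tropical morphisms of proper varieties are algebraic, and that in dimension at least two the affine structure determines the analytic structure sheaf.
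\end{abstract}
\maketitle

\section{Introduction}

Tropical geometry replaces a variety by a polyhedral complex, and a morphism by a map that is affine with integer slopes. The \emph{realizability problem} asks which tropical objects arise in this way, and it is already delicate for maps between curves \cite{ABBR}. A single tropicalization, however, records only finitely many functions. Payne showed that the tropicalizations of an affine variety, taken together, recover its Berkovich space \cite{Payne,FGP}. J.~and N.~Giansiracusa then identified that space with one \emph{universal} tropicalization, which is also the moduli space of semivaluations \cite{GG}.

These results recover the Berkovich space as a topological space. They leave open how much of its analytic geometry is tropical, and the recent lectures \cite[Lecture 2]{GKMV} suggest that the structure sheaf lies outside tropical geometry. We show that, once maps through curves are set aside, every tropical morphism between Berkovich spaces comes from a homomorphism of structure sheaves.

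\subsection{The realizability theorem}

Let $k$ and $K$ be complete, algebraically closed, non-trivially valued non-archimedean fields. Let $X$ be a $k$-analytic space and $Y$ a $K$-analytic space, both without boundary; for instance, they may be open subsets of analytified varieties. We write tropical quantities multiplicatively.

\begin{definition}
A positive function on an analytic space is \emph{affine} if it is locally of the form $\lambda|F|$, with $\lambda\in\R_{>0}$ and $F$ an invertible analytic function. A continuous map $\varphi:X\to Y$ is \emph{affine} if it pulls affine functions on open subsets of $Y$ back to affine functions. It is a \emph{tropical morphism} if, in addition, $\varphi(X(k))\subset Y(K)$.
\end{definition}

On a universal tropicalization, the affine functions are those that are locally tropical Laurent monomials in the coordinates (Proposition \ref{prop:affine}). Affine maps are therefore the usual maps of tropical geometry.

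We say that $\varphi$ is \emph{degenerate at $x$} if it maps a neighbourhood of $x$ into an analytic subset of dimension at most one of an open subset of $Y$. A \emph{lift} of $\varphi$ is a homomorphism of sheaves of rings $\Phi:\varphi^{-1}\OO_Y\to\OO_X$, together with an integer $e\geq1$ that is nonzero in $k$, such that
\[
|h|\circ\varphi=|\Phi(h)|^e
\]
for every local section $h$ of $\OO_Y$. The exponent is needed because raising all absolute values to the power $e$ is a tropical morphism.

\begin{thmA}\label{thm:main}
Let $X$ be connected and normal, and let $\varphi:X\to Y$ be a tropical morphism. If $\varphi$ is non-degenerate at some smooth classical point, then it has a unique lift $(\Phi,e)$. Moreover, for every smooth $x\in X(k)$, the map $c\mapsto\Phi(c)(x)$ is a field isomorphism $K\to k$.
\end{thmA}

The theorem is local, it holds in every characteristic and residue characteristic, and $Y$ may have any singularities. The map may be ramified or inseparable, and it may contract subvarieties. Tropical morphisms from curves often have no lift (Example \ref{ex:swap}), but their images are still analytic.

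\begin{thmA}\label{thm:curves}
A tropical morphism from a smooth curve to $Y$ is degenerate at every point.
\end{thmA}

\begin{remark}
We do not classify degenerate morphisms, and we do not treat spaces with boundary. Section \ref{sec:examples} shows that non-degeneracy, normality and integrality of the slopes are each needed in Theorem \ref{thm:main}.
\end{remark}

\subsection{Families of semivaluations and the structure sheaf}

Let $A$ be a finitely generated $K$-algebra. By the moduli interpretation of \cite{GG}, a map from $X$ to the set of points of the universal tropicalization of $\spec A$ is a family $(|\cdot|_x)_{x\in X}$ of semivaluations on $A$ extending the absolute value of $K$. It is an affine map exactly when each function $x\mapsto|a|_x$ is continuous, and affine where it is nonzero.

\begin{thmA}\label{thm:algebraic}
Let $\varphi:X\to Y$ satisfy the hypotheses of Theorem \ref{thm:main}.
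\begin{enumerate}
\item If $Y=(\spec A)^{\an}$, there are a ring homomorphism $\Phi:A\to\OO(X)$ and an integer $e\geq1$ such that $|a|_x=|\Phi(a)(x)|^e$ for all $a\in A$ and $x\in X$.
\item If $X$ and $Y$ are analytifications of varieties and $X$ is proper, then $\varphi$ is induced by a morphism of varieties over a field isomorphism $\tau:K\to k$ with $|\tau(c)|^e=|c|$.
\item If $k=K=\C_p$, then $\varphi$ is induced by a morphism of analytic spaces over an element of $\mathrm{Gal}(\overline{\Q}_p/\Q_p)$.
\end{enumerate}
\end{thmA}

For open maps, no assumption on classical points or on degeneracy is needed.

\begin{thmA}\label{thm:open}
Let $X$ and $Y$ be connected and normal, of dimension at least two. Every open affine map $X\to Y$ has a unique lift. If the map is a homeomorphism with affine inverse, then $e=1$ and $\Phi$ is an isomorphism.
\end{thmA}

Thus the affine structure determines the structure sheaf. For example, if $n\geq2$, then the group of affine automorphisms of $(\PP^n_{\C_p})^{\an}$ is $\mathrm{PGL}_{n+1}(\C_p)\rtimes\mathrm{Gal}(\overline{\Q}_p/\Q_p)$.

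\subsection{Earlier work and the method of proof}

Affine structures defined by the functions $\log|F|$ appear in \cite{KS}, and Macpherson \cite{Macpherson} studied analytic spaces through the semirings generated by absolute values of functions. Foster and Payne \cite{FP} recover an adic space, with its structure sheaf, as a limit of tropicalizations enriched by algebraic models. Here no such enrichment is given.

The closest rigidity results are algebraic. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} recover a normal proper variety of dimension at least two from its Zariski topology and linear equivalence. Bogomolov, Rovinsky and Tschinkel \cite{BRT} study homomorphisms of multiplicative groups of fields that preserve algebraic dependence. The idea of recovering addition from incidence comes from this tradition. Those works use globally defined functions and divisors. In our setting the map is only locally defined, and it is not known in advance to respect subvarieties.

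The proof has three parts. In \S\ref{sec:analytic} we show that tropical morphisms send curves into curves, and that they pull zero sets back to analytic families of divisors on discs. These are analogues of complex theorems of Rudin \cite{Rudin}, Bishop \cite{Bishop} and Hartogs \cite{Hartogs}. In \S\ref{sec:addition} we take a curve on which a function $g$ vanishes, and deform it using $g-\eps h$. Comparing the resulting displacement with the one given by $g-\eps$ produces an analytic function on the curve, which turns out to be $\Phi(h)^e$. In \S\ref{sec:global} we assemble the functions obtained on different curves.

\subsection*{Conventions}
Analytic spaces are those of \cite{Ber90,Ber93}. Apart from affinoid domains, they are separated and without boundary, so that each point has a basis of strictly affinoid neighbourhoods. Points of $X(k)$ are called \emph{classical}; they are dense. The letter $C$ denotes a smooth $k$-analytic curve, $D(r)$ the open disc of radius $r$, and $D=D(1)$. We abbreviate $|h|\circ\varphi$ to $|h|_\varphi$. We use the Riemann extension theorem: on a normal space, a locally bounded analytic function on the complement of a nowhere dense analytic subset extends across it \cite{Bartenwerfer}.

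\section{Affine functions and their zeros}

This section collects the function theory that will be used throughout.

\subsection{The affine structure}

The universal tropicalization of $\spec A$ has one coordinate for each $a\in A$, and on $(\spec A)^{\an}$ this coordinate is the function $|a|$ \cite{GG}.

\begin{proposition}\label{prop:affine}
A positive function on an open subset of $(\spec A)^{\an}$ is affine if and only if it is locally $\lambda|a|/|b|$ with $a,b\in A$.
\end{proposition}
\begin{proof}
Let $F$ be invertible near $y$. The fractions $a/b$ are dense in $\HH(y)$, so one of them satisfies $|F-a/b|<|F|$ at $y$, and hence near $y$. The converse is clear.
\end{proof}

\begin{definition}
A \emph{modulus} is a continuous function $u:X\to\R_{\geq0}$ that is affine on $\{u>0\}$. A \emph{monomial} is a function that is locally $\lambda|F|$, with $F$ any analytic function.
\end{definition}

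If $\varphi$ is an affine map, then $|h|_\varphi$ is a modulus. Moduli pull back under analytic maps and under extension of the ground field.

\begin{lemma}\label{lem:noether}
Let $X$ be smooth of dimension $n$, and let $y\in X$. There are arbitrarily small connected affinoid neighbourhoods of $y$ admitting a finite, generically \'etale map $\pi$ onto the closed unit polydisc with $\pi(y)\in D^n$.
\end{lemma}
\begin{proof}
Take a Noether normalization $\pi=(\pi_i)$ of a connected affinoid neighbourhood. Finiteness depends only on the reductions of the $\pi_i$ \cite[6.3.5]{BGR}, so a small perturbation makes $\pi$ \'etale at some classical point. Since $y$ is an interior point, the residue of $\pi_i(y)$ lies in the residue field of $k$. Subtracting constants gives $|\pi_i(y)|<1$.
\end{proof}

\subsection{Moduli on curves}

We use the following standard facts about smooth curves; see \cite[Ch.~4]{Ber90}, \cite{BPR}, \cite[Ch.~2--3]{Thuillier} and \cite{BR}.
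\begin{enumerate}
\item Each point has a basis of connected open neighbourhoods with finite boundary whose closures are compact real trees. Each non-trivial segment contains the skeleton of an open annulus.
\item The logarithm of a nonzero monomial on a connected curve is subharmonic, and harmonic away from its zeros. Subharmonic functions obey the maximum principle and are finite at non-classical points. Harmonic functions on $D$ are constant.
\item Suppose that $u$ is locally $\lambda|F|$ with $F$ nonzero and meromorphic, and that $u$ is constant outside a compact set. Then $u$ has as many zeros as poles.
\end{enumerate}
In particular, a monomial on $D$ with finitely many zeros has the form $\lambda\prod|z-z_i|$. The \emph{Schwarz lemma} also holds: a monomial $u\leq1$ on $D$ that vanishes at a classical point $z_0$ satisfies $u\leq|z-z_0|$. It follows that a unit $F$ on $D$ satisfies
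\begin{equation}\label{eq:unit}
|F(z)/F(z')-1|\leq|z-z'|\qquad\text{for }z,z'\in D(k).
\end{equation}

\begin{lemma}\label{lem:rado}
A modulus $u$ on a connected curve $C$ is a monomial. In particular, either $u=0$ or its zeros are classical and discrete.
\end{lemma}
\begin{proof}
Suppose $u\neq0$. The functions $\max(\log u,-N)$ are subharmonic, so their decreasing limit $\log u$ is subharmonic. Its poles are therefore classical. Work in an open disc around one of them. The Riesz mass of a closed subdisc is the slope of $\log u$ leaving that subdisc. This is an integer, and it is positive if the subdisc contains a zero of $u$. So each closed subdisc contains finitely many zeros. Near an isolated zero, $\log u$ is harmonic on a punctured disc and has integer slope, so $u=\lambda|z|^m$.
\end{proof}

Consequently a tropical morphism on a connected curve that is constant on a non-empty open set is constant. Indeed, its value there is a classical point, and applying the lemma to local equations of that point shows that the interior of the fibre is closed.

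\begin{lemma}\label{lem:vitali}
Let $C$ be connected, and let $F_i\in\OO(C)$ be a uniformly bounded sequence that converges at every classical point of a non-empty open set. Then it converges uniformly on compact subsets.
\end{lemma}
\begin{proof}
We may assume that $|F_i|\leq1$, that $C$ is not compact, and that the open set is a copy of $D$. Let $E=\{|z|\leq r\}\subset D$. On $E$, the function $F_i-F_j$ differs by at most $r^N$ from its interpolation polynomial at $N$ fixed classical points of $E$. That polynomial tends to $0$ as $i,j\to\infty$, so the sequence is uniformly Cauchy on $E$.

Let $U\supset E$ be a relatively compact connected open set with finite boundary consisting of type 2 points. Let $\omega$ be $1$ on $E$, zero on $\partial U$, and harmonic in between. It is positive on $U$. For $|F|\leq1$, the maximum principle gives $\log|F|\leq\omega\cdot\log\max_E|F|$ on $U$. Apply this to $F_i-F_j$.
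\end{proof}

\subsection{Maximum modulus algebras}

The next lemma turns an inequality between absolute values into an analytic equation. It plays the part of Bishop's theorem on maximum modulus algebras with finite fibres.

Let $\Sigma$ be a set, $A$ a $K$-algebra of functions $\Sigma\to K$, and $q\in A$ a function with $0<|q|<1$. For a bounded function $h$ on $\Sigma$, put
\[
\|h\|=\sup_\Sigma|h|,\qquad \|h\|_\partial=\lim_{r\to1}\ \sup_{|q|>r}|h|.
\]

\begin{lemma}\label{lem:bishop}
Suppose that the fibres of $q$ have at most $m$ elements, where $m\geq1$. Suppose also that
\begin{equation}\label{eq:star}
|h|^m\leq\|h\|_\partial^m\prod_{l=1}^N|q-c_l|
\end{equation}
whenever $N\geq0$, the $c_l\in K$ are distinct with $0<|c_l|<1$, and $h\in A[1/q]$ is bounded and vanishes on the fibres over the $c_l$. Then for each bounded $f\in A$ and each $r<1$ there is a monic polynomial $P(q,T)$, whose coefficients are power series in $q$ converging for $|q|<r$, such that $P(q,f)=0$ on $\{|q|<r\}\subset\Sigma$.
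\end{lemma}
\begin{proof}
Let $B$ be the algebra of bounded elements of $A[1/q]$. The case $N=0$ gives $\|h\|=\|h\|_\partial$ on $B$, so $\|qh\|=\|h\|$. Hence $qB=\{h\in B:|h|\leq\|h\|\cdot|q|\}$, which is closed in $B$.

We claim that $\dim B/qB\leq m^2$. Suppose that a subspace $V\subset B$ of dimension $m^2+1$ meets $qB$ trivially. The norms
\[
\|h\|_\eta=\sup_\Sigma\frac{|h|}{\max(|q|,\eta)}
\]
then increase to infinity on each nonzero $h\in V$ as $\eta\to0$. The dual norms decrease to a seminorm on $V^*$. If that seminorm were nonzero, then, $K$ being complete, it would admit a nonzero bounded linear form. This would be a nonzero $h\in V$ with $\|h\|_\eta$ bounded. So the seminorm is zero. Applying this to a basis of $V^*$ shows that $\|h\|_\eta/\|h\|\to\infty$ uniformly on $V\smallsetminus\{0\}$.

On the other hand, choose distinct nonzero $c_1,\ldots,c_m$ of absolute value at most $\eta$. Some nonzero $h\in V$ vanishes on their fibres, and \eqref{eq:star} gives $\|h\|_\eta\leq\|h\|$. This contradiction proves the claim.

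Fix $1<\theta<1/r$. Lift an almost orthogonal basis of the normed space $B/qB$ \cite[2.6.2]{BGR} to elements $b_1,\ldots,b_s\in B$ of almost the same norms. We can arrange that every $h\in B$ can be written as
\[
h=\sum_i\alpha_ib_i+qh',\qquad\alpha_i\in K,\quad\|\alpha_ib_i\|\leq\theta\|h\|.
\]
Then $\|h'\|\leq\theta\|h\|$. Iterating gives $h=\sum_iH_i(q)b_i$ on $\{|q|<r\}$, for power series $H_i$ converging there. In particular $fb_j=\sum_iM_{ji}(q)b_i$ for a matrix $M$ of such series. The $b_i$ have no common zero in $\{|q|<r\}$, because $1$ has such an expansion. So we may take $P=\det(T-M(q))$.
\end{proof}

\section{Tropical curves and divisors are analytic}\label{sec:analytic}

We apply Lemma \ref{lem:bishop} twice, first to the image of a curve and then to the zero set of a modulus on a surface.

\subsection{Images of curves}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $\psi:C\to Y$ be a tropical morphism, and let $y\in C$. After shrinking, $C$ is connected and there are bounded functions $f_1,\ldots,f_s\in\OO(Y)$ that separate classical points. We may assume that $\psi$ is not constant. Then for some $f=f_j$ the map $a=f\circ\psi:C\to\A^{1,\an}_K$ is not constant.

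The map $a$ is not constant on any segment. Otherwise it would be constant on the skeleton of an open annulus. For a classical point $z$ of that annulus, $|f-a(z)|_\psi$ would be a nonzero monomial that has a zero in the annulus and is constant on its skeleton. This is impossible.

Take a small tree-shaped open neighbourhood $U$ of $y$ with finite boundary. Moving the boundary points towards $y$, we arrange that $a(y)\notin a(\partial U)$. Cover $a(\partial U)$ by finitely many disjoint closed discs $\{|M_i|\geq1\}\subset\PP^{1,\an}_K$ that avoid $a(y)$, where the $M_i$ are M\"obius transformations. Put $q=\sum_iM_i(f)$. Then $|q|_\psi<1$ at $y$ and $|q|_\psi\geq1$ on $\partial U$. Let
\[
Y'=\{|q|<1\}\subset Y,\qquad U'=U\cap\psi^{-1}(Y').
\]
The function $|q|_\psi:U'\to[0,1)$ is proper. For $|c|<1$, the quotient $|q-c|_\psi/|q|_\psi$ equals $1$ outside a compact subset of $U'$. So the monomials $|q-c|_\psi$ all have the same finite number $m$ of zeros in $U'$, counted with multiplicity.

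Let $\Sigma=\{z\in U'(k):q(\psi(z))\neq0\}$, and let $A$ be the algebra of functions on $\Sigma$ induced by $\OO(Y')$. If $h\in A[1/q]$ is bounded, then $|h|$ extends to a monomial on $U'$. If $h$ also vanishes on the fibres over distinct $c_1,\ldots,c_N$, then $|h|^m/\prod_l|q-c_l|_\psi$ has no poles. The maximum principle for this monomial is exactly \eqref{eq:star}.

Choose $|q|_\psi(y)<r<1$. Lemma \ref{lem:bishop} gives monic polynomials $P_j$ such that the analytic functions $g_j=P_j(q,f_j)$ on $\{|q|<r\}\subset Y'$ vanish at the images of a dense set of points near $y$. By continuity, $\psi$ maps a neighbourhood of $y$ into their common zero set. The function $q$ has finite fibres on the classical points of that set, so its dimension is at most one.
\end{proof}

\subsection{Zero sets of moduli}

Let $u$ be a modulus on $C\times D$ that has no zeros on $C\times\{\rho\leq|t|<1\}$, where $\rho<1$. For each $z\in C(k)$, Lemma \ref{lem:rado} gives
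\[
u(z,t)=\lambda(z)\,|W(z,t)|
\]
for a unique monic polynomial $W(z,\cdot)$ with all its roots in $D(\rho)$.

\begin{proposition}\label{prop:hartogs}
The coefficients of $W$ are analytic functions on $C$.
\end{proposition}
\begin{proof}
The question is local near a point $y\in C$. For fixed classical $t_1,t_2$ with $\rho\leq|t_1|<|t_2|<1$, the continuous function $u(z,t_1)/u(z,t_2)$ equals $|t_1/t_2|^{\deg W}$ at classical points. So we may assume that $W$ has constant degree $m\geq1$. Dividing by an affine function of $z$, we may assume that $\lambda(z)=1$. We then extend $u$ to a modulus on $C\times\A^1$ by setting it equal to $|t|^m$ for $|t|\geq\rho$.

\emph{Step 1: the zeros lie on an analytic curve.} By Lemma \ref{lem:noether}, we may assume that there is a finite map $q:C\to D$, of degree $m'$ say. Put $M=mm'$ and
\[
\Sigma=\{(z,t)\in C(k)\times k:\ W(z,t)=0,\ q(z)\neq0\}.
\]
For $h\in k(q)[t]$ and all but finitely many $c\in D(k)$, let $N_h(c)=\prod|h(c,t)|$. The product is over the $M$ points $(z,t)\in\Sigma$ above $c$, counted with multiplicity.

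We claim that $N_h$ extends to a function on $D$ that is locally $\lambda|F|$ with $F$ meromorphic. This is clear for $h\in k(q)$, so assume that $h$ is monic in $t$. Let $\Gamma$ be the disjoint union of the normalizations of those components of $\{h(q(z),t)=0\}\subset C\times\PP^1$ that are finite over $C$, repeated according to multiplicity. By the symmetry of the resultant, $N_h$ is the norm along $\Gamma\to D$ of the pullback of $u$. This pullback is a monomial away from the poles of $t$, by Lemma \ref{lem:rado}, and it equals $|t|^m$ near them. The preimage of a small neighbourhood of a point of $D$ is a disjoint union of small neighbourhoods of its preimages. Taking the norms of local meromorphic representatives proves the claim.

Now suppose that $h\in k(q)[t]$ is bounded on $\Sigma$, with the fibres over the poles of its coefficients removed. For $s$ in this set, $N_{h-h(s)}$ is bounded, so it is a monomial, and it vanishes at $q(s)$. If $|h(s)|>\|h\|_\partial$, this monomial equals the constant $|h(s)|^M$ outside a compact subset of $D$, which is impossible. Thus $\|h\|=\|h\|_\partial$. If $h$ vanishes on the fibre over $c$, the Schwarz lemma gives
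\[
|h(s)|^M=N_{h-h(s)}(c)\leq\|h\|^M\,|q(s)-c|.
\]
So if $h$ vanishes over distinct $c_1,\ldots,c_N$, then $h^M/\prod_l(q-c_l)$ is bounded. The equality $\|\cdot\|=\|\cdot\|_\partial$ for this function gives \eqref{eq:star}, with $M$ in place of $m$.

Apply Lemma \ref{lem:bishop} over $k$ to $A=k[q,t]$ and $f=t$, and shrink $C$ to a connected neighbourhood of $y$. We obtain a monic $P\in\OO(C)[t]$ such that, for all but finitely many $z$, each root of $W(z,\cdot)$ is a root of $P(z,\cdot)$.

\emph{Step 2: multiplicities.} Let $P_1,\ldots,P_s\in\OO(C)[t]$ be the monic equations of the reduced irreducible components of $\{P=0\}$. For $z$ outside a discrete set $S\subset C(k)$, the conclusion of Step 1 holds, the polynomials $P_j(z,\cdot)$ are pairwise coprime, and each root of $P_j(z,\cdot)$ has multiplicity equal to the inseparability degree of the $j$-th component over $C$.

Let $\Gamma_j$ be the part of the normalization of that component lying over $C\smallsetminus S$. It is connected. For a classical point of $\Gamma_j$ with image $(z,t)$, let $\mu$ be the multiplicity of $t$ as a root of $W(z,\cdot)$. Locally on $\Gamma_j$, the distance from $t$ to the other roots of $P(z,\cdot)$ is bounded below. So locally on $\Gamma_j$, for all small $\delta\in k^\times$, we have
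\[
u(z,t+\delta^2)/u(z,t+\delta)=|\delta|^{\mu}.
\]
The numerator and denominator are moduli without classical zeros, so they are affine. Hence $\mu$ is constant on $\Gamma_j$.

It follows that $u=\prod_j|P_j|^{\nu_j}$ for rational numbers $\nu_j\geq0$, first on a dense set and then everywhere. Restrict this to a disc that meets $\{P_j=0\}$ transversally at a general point. Lemma \ref{lem:rado} shows that $\nu_j\in\Z$. Therefore $W=\prod_jP_j^{\nu_j}$.
\end{proof}

\section{Recovering addition}\label{sec:addition}

We now construct lifts along curves. A \emph{character} is a pair $(\tau,e)$, where $\tau:K\to k$ is a field homomorphism, $e\geq1$ is an integer that is nonzero in $k$, and $|\tau(c)|^e=|c|$.

A character is determined by the map $c\mapsto\tau(c)^e$. Indeed, for small $c$ we have $|\tau(1+c)^e-1|=|e|\,|c|^{1/e}$, which determines $e$. Then $\tau(1+c)$ is the unique $e$-th root of $\tau(1+c)^e$ close to $1$.

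A lift $(\Phi,e)$ of a tropical morphism $\varphi$ has a character at each classical point $x$, given by $\tau_x(c)=\Phi(c)(x)$. Since $\Phi(h-h(\varphi(x)))$ vanishes at $x$, we have
\begin{equation}\label{eq:pointwise}
\Phi(h)(x)=\tau_x\bigl(h(\varphi(x))\bigr).
\end{equation}
Conversely, on a reduced space, a family of characters $(\tau_x,e)$ defines a lift as soon as the right side of \eqref{eq:pointwise} is analytic for every local section $h$.

\subsection{The character of a disc}

Let $\psi:D\to Y$ be a tropical morphism, and let $g$ be an analytic function near $\psi(0)$ such that $|g|_\psi$ has an isolated zero at $0$. Thus $|g|_\psi=\lambda|t|^m$ near $0$. If $h$ is analytic near $\psi(0)$ and $\eps\in K^\times$ is small, then near $0$ we have
\[
|g-\eps h|_\psi=\lambda\prod_{i=1}^m|t-t_i|,
\]
and the $t_i$ tend to $0$ with $\eps$. Put
\[
\Pi(\eps h)=t_1\cdots t_m,\qquad r_\eps(h)=\Pi(\eps h)/\Pi(\eps)\in k.
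\]
Evaluating at $t=0$ shows that $|r_\eps(h)|=|h(\psi(0))|$.

\begin{lemma}\label{lem:disc}
Let $c=h(\psi(0))\in K$. As $\eps\to0$:
\begin{enumerate}
\item $r_\eps(h)-r_\eps(c)\to0$;
\item if $\psi$ has a lift near $0$, with character $(\tau,e)$ at $0$, then $r_\eps(c)\to\tau(c)^e$.
\end{enumerate}
In particular, a non-constant tropical morphism on a connected curve has at most one lift.
\end{lemma}
\begin{proof}
We may assume that $c\neq0$. The zeros $t_i$ of $|g-\eps h|_\psi$ and $t_i'$ of $|g-\eps c|_\psi$ near $0$ all have absolute value $s$, where $\lambda s^m=|\eps c|$. On $\{|t|\leq s\}$ we have $|\eps h-\eps c|_\psi\leq\lambda(\eta s)^m$, with $\eta\to0$ as $\eps\to0$. At the boundary point of a subdisc of radius greater than $\eta s$, both $|g-\eps h|_\psi$ and $|g-\eps c|_\psi$ exceed $\lambda(\eta s)^m$, so they are equal. Comparing slopes, each closed disc of radius $\eta s$ contains as many $t_i$ as $t_i'$. Hence $|\Pi(\eps h)/\Pi(\eps c)-1|\leq\eta$, which proves (1).

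For (2), write $\Phi(g)=t^{m'}G$ with $G$ a unit and $m=m'e$. The $t_i'$ are the zeros of $t^{m'}-\Phi(\eps c)/G$, each repeated $e$ times. On a fixed closed disc, $\Phi(\eps c)/G$ tends uniformly to $0$, so the unit in the Weierstrass factorization of this function tends to $1$. The product of its zeros is therefore $\pm\tau(\eps c)G(0)^{-1}(1+o(1))$, with a sign depending only on $m'$. This gives (2).
\end{proof}

\subsection{Lifting along a curve}

\begin{definition}
A \emph{frame} over a connected curve $C$ is a tropical morphism $\psi:C\times D\to Y$, together with $g\in\OO(Y)$, such that $|g|_\psi$ vanishes on $C\times\{0\}$ but does not vanish identically on $\{z\}\times D$ for any $z\in C(k)$.
\end{definition}

For $z\in C(k)$ we write $r_{z,\eps}$ for the quantity $r_\eps$ attached to $g$ and the disc $\psi(z,\cdot)$. The next proposition is where the additive structure appears.

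\begin{proposition}\label{prop:frame}
Let $(\psi,g)$ be a frame. Assume one of the following:
\begin{enumerate}
\item[(a)] $\psi(\cdot,0)$ is not constant;
\item[(b)] for each $z\in C(k)$, the morphism $\psi(z,\cdot)$ has a lift near $0$.
\end{enumerate}
Then $\psi(\cdot,0)$ has a lift, whose characters satisfy $\tau_z(c)^e=\lim_{\eps\to0}r_{z,\eps}(c)$ for all $c\in K$.
\end{proposition}
\begin{proof}
Call $z\in C(k)$ \emph{good} if there is a character $(\tau_z,e_z)$ such that $r_{z,\eps}(c)\to\tau_z(c)^{e_z}$ for all $c$. Fix $y\in C$ and a neighbourhood $V$ of $\psi(y,0)$, small enough that the algebra $A$ of bounded analytic functions on $V$ separates classical points. It suffices to show that near $y$ all classical points are good, $e_z$ is constant, and $z\mapsto\tau_z(h(\psi(z,0)))$ is analytic for each $h\in A$.

\emph{Step 1: analytic approximations.} The modulus $|g|_\psi$ does not vanish identically on the fibre over $y$. For non-classical $y$, this follows by applying Lemma \ref{lem:rado} to a curve $C\times\{t_0\}$ on which $|g|_\psi$ is not zero. The same lemma, over the completed algebraic closure of $\HH(y)$, shows that $(y,0)$ is an isolated zero in its fibre. By compactness, after shrinking $C$ and rescaling $t$, we may assume that $\psi$ maps into $V$ and that $|g|_\psi$ is bounded away from zero on $C\times\{\rho\leq|t|<1\}$ for some $\rho<1$.

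For $h\in A$ and small $\eps$, we have $|g-\eps h|_\psi=|g|_\psi$ on this last set. Proposition \ref{prop:hartogs} gives a monic $W_{\eps h}\in\OO(C)[t]$ with $|g-\eps h|_\psi=\lambda(z)|W_{\eps h}|$ on classical fibres, where $\lambda(z)$ does not depend on $\eps h$. Define
\[
R_\eps(h)=\frac{W_{\eps h}(\cdot,0)}{W_\eps(\cdot,0)}\in\OO(C),\qquad\text{so that}\qquad|R_\eps(h)|=|h|_\psi(\cdot,0).
\]
For fixed $z\in C(k)$, the roots of $W_{\eps h}(z,\cdot)$ converge to those of $W_0(z,\cdot)$. The nonzero limits cancel in the quotient, so $R_\eps(h)(z)-r_{z,\eps}(h)\to0$. By Lemma \ref{lem:disc}(1),
\begin{equation}\label{eq:freeze}
R_\eps(h)(z)-R_\eps(c)(z)\to0,\qquad\text{where }c=h(\psi(z,0)).
\end{equation}

We next find an open disc in $C$ all of whose classical points are good. Under (b) this is Lemma \ref{lem:disc}(2), so in Steps 2 and 3 we assume (a).

\emph{Step 2: convergence.} Choose $f\in A$ such that $a(z)=f(\psi(z,0))$ is not constant. Choose a classical point $z_*$ at which the order of vanishing $d$ of $|a-a(z_*)|$ is as small as possible. On an open disc $D_0\cong D$ centred at $z_*$, this monomial equals $\kappa|z|^d$ for some $\kappa>0$. If $|b-a(z_*)|<\kappa$, then $|a-b|$ has $d$ zeros in $D_0$, and by minimality they coincide. So $a$ is a bijection from $D_0(k)$ onto an open ball in $K$, and
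\[
|a(z)-a(z')|=\kappa|z-z'|^d.
\]
Any classical point of $D_0$ can be taken as the origin, so it suffices to show that $0$ is good.

Fix $r<1$, and write $x\approx x'$ for $|x/x'-1|\leq r$. Let $z_0,z_1,z_2\in D_0(k)$ have absolute value at most $r$, with $z_1,z_2\neq z_0$, and put $a_i=a(z_i)$. The function $R_\eps(f-a_0)$ has absolute value $\kappa|z-z_0|^d$, so it is $(z-z_0)^d$ times a unit. By \eqref{eq:unit},
\[
\frac{R_\eps(f-a_0)(z_2)}{R_\eps(f-a_0)(z_1)}\approx\Bigl(\frac{z_2-z_0}{z_1-z_0}\Bigr)^d.
\]
For $i=1,2$ and small $\eps$, \eqref{eq:freeze} and \eqref{eq:unit} give
\[
R_\eps(f-a_0)(z_i)\approx R_\eps(a_i-a_0)(z_i)\approx R_\eps(a_i-a_0)(0).
\]
For constants we have $R_\eps(cc')=R_\eps(c')R_{\eps c'}(c)$ by definition. Hence, for all sufficiently small $\eps$,
\begin{equation}\label{eq:ratio}
R_\eps\Bigl(\frac{a_2-a_0}{a_1-a_0}\Bigr)(0)\approx\Bigl(\frac{z_2-z_0}{z_1-z_0}\Bigr)^d.
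\end{equation}
Every $c\in K^\times$ occurs as the ratio on the left, however small $r$ is. So the limit $T(c)=\lim_{\eps\to0}R_\eps(c)(0)$ exists, and it also satisfies \eqref{eq:ratio}. We put $T(0)=0$.

\emph{Step 3: additivity.} Let $b$ be the inverse of the bijection $a-a(0)$, and put $\sigma_\delta(c)=b(\delta c)/b(\delta)$ for small $\delta\in K^\times$. Then $\sigma_\delta$ fixes $0$ and $1$, and $|\sigma_\delta(c)-\sigma_\delta(c')|^d=|c-c'|$. For $\alpha\in K^\times$ and $\beta\in K$, \eqref{eq:ratio} gives
\[
\Bigl(\frac{\sigma_\delta(\beta+\alpha c)-\sigma_\delta(\beta)}{\sigma_\delta(\beta+\alpha)-\sigma_\delta(\beta)}\Bigr)^d\longrightarrow T(c)\qquad\text{as }\delta\to0.
\]
In particular, $\sigma_\delta(c)$ approaches the finite set of $d$-th roots of $T(c)$. Along a fixed ultrafilter refining $\delta\to0$, it therefore has a limit $\sigma(c)$. Put
\[
Q(c;\alpha,\beta)=\frac{\sigma(\beta+\alpha c)-\sigma(\beta)}{\sigma(\beta+\alpha)-\sigma(\beta)}.
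\]
Then $Q(c;\alpha,\beta)^d=T(c)=\sigma(c)^d$ and $|Q(c;\alpha,\beta)-1|^d=|c-1|$.

Let $E$ be the set of $c\in K$ such that $Q(c;\alpha,\beta)=\sigma(c)$ for all $\alpha$ and $\beta$. There are only finitely many $d$-th roots of unity, so $E$ contains a neighbourhood of $1$. We have the formal identities
\[
Q(1-c;\alpha,\beta)=1-Q(c;-\alpha,\beta+\alpha),\qquad
Q(cc';\alpha,\beta)=Q(c;\alpha c',\beta)\,Q(c';\alpha,\beta),
\]
the second for $c'\neq0$. By the first, $E$ contains a neighbourhood of $0$. By the second, applied with $c'$ and $cc'$ small, $E=K$. The identities now read $\sigma(1-c)=1-\sigma(c)$ and $\sigma(cc')=\sigma(c)\sigma(c')$. So $\sigma$ is a field homomorphism.

Write $d=ed'$, where $e$ is nonzero in $k$ and $d'$ is a power of the characteristic exponent of $k$. Then $(\sigma^{d'},e)$ is a character and $T=(\sigma^{d'})^e$. Thus $0$ is good.

\emph{Step 4: analytic continuation.} At a good point, \eqref{eq:freeze} shows that $R_\eps(h)(z)$ converges to $\tau_z(h(\psi(z,0)))^{e_z}$. By Lemma \ref{lem:vitali}, $R_\eps(h)$ converges uniformly on compact sets to some $\Psi(h)\in\OO(C)$, and $|\Psi(h)|=|h|_\psi(\cdot,0)$. The same lemma shows that $\Psi(1+\delta h)\to1$ uniformly on compact sets as $\delta\to0$.

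A closed disc has uncountably many classical points, so some closed disc contains an infinite set $S$ of good points with a common exponent $e$. Let $C'$ be a connected, relatively compact open set containing this disc and $y$. An analytic function on $C'$ is determined by its values on $S$. For small $\delta$, the binomial series defines
\[
L_\delta(h)=\Psi(1+\delta h)^{1/e}-1\in\OO(C'),
\]
and its value at $z\in S$ is $\tau_z(\delta h(\psi(z,0)))$. Hence $L_\delta(1)^e=\Psi(\delta)$, so $L_\delta(1)$ is a unit. The function $\Phi(h)=L_\delta(h)/L_\delta(1)$ takes the value $\tau_z(h(\psi(z,0)))$ at each $z\in S$. It is therefore independent of $\delta$, the map $\Phi:A\to\OO(C')$ is a ring homomorphism, and $\Phi(h)^e=\Psi(h)$.

It follows that every $z\in C'(k)$ is good, with character $(c\mapsto\Phi(c)(z),e)$. Finally, \eqref{eq:pointwise} holds on $C'$, since $\Phi(h)$ vanishes wherever $|h|_\psi(\cdot,0)$ does.
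\end{proof}

\section{The realizability theorem}\label{sec:global}

Until \S\ref{sec:proofs}, the space $X$ is smooth and connected, of dimension $n$.

\subsection{Degeneracy propagates}

A \emph{thickening} of a morphism $\gamma:C\to X$ is a morphism $\iota:C\times D^n\to X$ such that $\iota(\cdot,0)=\gamma$ and $\iota(z,\cdot)$ is an open immersion for each $z\in C(k)$.

Thickenings exist near any $y\in C$. To see this, choose an \'etale map $\pi$ to $\A^n$ near $\gamma(y)$, and pull it back along $(z,v)\mapsto\pi\gamma(z)+v$. The resulting \'etale map has a section over $C\times\{0\}$. It therefore induces an isomorphism of completed residue fields at a point over $(y,0)$, and is a local isomorphism there \cite[Theorem 3.4.1]{Ber93}. Its inverse gives $\iota$, after rescaling $v$.

We also use Berkovich's theorem that any two classical points of $X$ are joined by a finite chain of images of connected smooth curves, with consecutive members sharing a classical point \cite[Theorem 4.1.1]{Ber07}.

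\begin{lemma}\label{lem:propagate}\leavevmode
\begin{enumerate}
\item A modulus $u$ on $X$ that vanishes on a non-empty open set is zero.
\item A tropical morphism $\varphi:X\to Y$ that is degenerate at one classical point is degenerate at all classical points.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts it suffices to pass the property from $\gamma(z)$ to $\gamma(z')$, where $\gamma:C\to X$ is a curve and $z,z'$ are classical points in a sufficiently small connected neighbourhood of a given $y\in C$. We replace $C$ by that neighbourhood and choose a thickening $\iota$.

If $u$ vanishes near $\gamma(z)$, then for each small classical $v$ the modulus $u(\iota(\cdot,v))$ vanishes on an open set, and hence on $C$. So $u$ vanishes near $\gamma(z')$. This proves (1).

For (2), we may assume that $\varphi$ is not constant. By (1) it is then not constant on any open set. Suppose first that $\varphi\gamma$ is not constant. By Theorem \ref{thm:curves}, we may assume that $\varphi\gamma(C)$ lies in a curve $\Gamma=\{g_1=\cdots=g_s=0\}$ in an open set $V\subset Y$. Suppose that $\varphi$ maps a neighbourhood of $x=\gamma(z)$ into a curve. By (1), a product of nonzero moduli is nonzero, so a smaller neighbourhood maps into a single branch $\Gamma'$ of that curve at $\varphi(x)$. The set $\Gamma\cap\Gamma'$ has infinitely many classical points accumulating at $\varphi(x)$, so $\Gamma'\subset\Gamma$ as germs. Thus the $|g_j|_\varphi$ vanish near $x$. By (1) they vanish on the component of $\varphi^{-1}(V)$ containing $\gamma(C)$, and so $\varphi$ is degenerate at $\gamma(z')$. Hence degeneracy propagates along every connected curve that $\varphi$ does not contract.

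Now suppose that $\varphi\gamma$ is constant and that $z\neq z'$. Since $C$ may be taken inside an affinoid, there is $F\in\OO(C)$ with $|F|<1$ and $F(z')=0\neq F(z)$. For small classical $v$, the curve $\iota(\cdot,F(\cdot)v)$ passes through $\gamma(z')$ and through a point near $\gamma(z)$, at which $\varphi$ is still degenerate. We can choose $v$ so that $\varphi$ separates these two points, and then the first case applies.
\end{proof}

\subsection{The character of a point}

\begin{proposition}\label{prop:characters}
Let $\varphi:X\to Y$ be a tropical morphism that is non-degenerate at every classical point. There is a unique family of characters $(\tau_x,e)$, $x\in X(k)$, such that for every curve $\gamma:C\to X$ the characters $(\tau_{\gamma(z)},e)$ define a lift of $\varphi\gamma$.
\end{proposition}
\begin{proof}
We first extend $\varphi\gamma$ to a frame near any given $y\in C$. Shrink $C$ so that it is connected, $\varphi\gamma(C)$ lies in a set $\{g_1=\cdots=g_s=0\}\subset V$ of dimension at most one, and there is a thickening $\iota$ with image in $\varphi^{-1}(V)$. Choose $z_0\in C(k)$, with $z_0=y$ if $y$ is classical. By non-degeneracy at $\gamma(z_0)$, there are $g=g_j$, $v\in D^n(k)$ and $t_0\in D(k)$ with $|g|_\varphi(\iota(z_0,t_0v))\neq0$. The zeros of $|g|_\varphi(\iota(\cdot,t_0v))$ are discrete and different from $y$, and we shrink $C$ to avoid them. Then $\psi(z,t)=\varphi(\iota(z,tv))$ and $g$ form a frame with target $V$.

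By Proposition \ref{prop:frame}(a), $\varphi$ therefore has a lift on every germ of a disc that it does not contract. Such germs exist at each $x\in X(k)$. We claim that any two of them, $\gamma_1$ and $\gamma_2$, have the same character at $x$.

As above, there are functions $g_1,g_2$ near $\varphi(x)$ such that $|g_i|_\varphi$ vanishes on $\gamma_i$ but not on a neighbourhood of $x$. Identify a small neighbourhood of $x$ with $D^n$, with $x=0$. By Lemma \ref{lem:propagate}(1), there is a disc $t\mapsto tv$ on which neither $|g_i|_\varphi$ vanishes identically. Near $z=0$, the maps $\varphi(\gamma_i(z)+tv)$ and the functions $g_i$ form two frames with the same fibre $t\mapsto\varphi(tv)$ over $z=0$. This fibre is not constant, so it has a lift near $0$. By Proposition \ref{prop:frame}(a) and Lemma \ref{lem:disc}(2), the character of each $\gamma_i$ equals the character of this fibre. This proves the claim and defines $(\tau_x,e_x)$.

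Finally, let $\gamma$ be any curve, and extend $\varphi\gamma$ locally to a frame as in the first paragraph. The fibre over $z$ is a disc that is not contracted, so it has a lift near $0$ with character $(\tau_{\gamma(z)},e_{\gamma(z)})$. By Proposition \ref{prop:frame}(b) and Lemma \ref{lem:disc}(2), these characters define a lift of $\varphi\gamma$. In particular $e_x$ is constant along connected curves, and hence on $X$. Uniqueness follows from Lemma \ref{lem:disc}.
\end{proof}

\subsection{From curves to the whole space}

In the next statement, local boundedness refers to the Berkovich topology.

\begin{proposition}\label{prop:curvewise}
Let $H:X(k)\to k$ be a locally bounded function such that $H\circ\gamma$ is analytic for every curve $\gamma:C\to X$. Then $H$ is analytic.
\end{proposition}
\begin{proof}
We begin with a statement about polydiscs. Let $\Delta\subset D^n$ be the zero set of a nonzero analytic function. Let $G$ be a function on $D^n(k)\smallsetminus\Delta$, bounded by $1$, that is analytic on $\ell\smallsetminus\Delta$ for each line $\ell\not\subset\Delta$ parallel to a coordinate axis. We claim that $G$ extends analytically to $D^n$.

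For $n=1$ this is the Riemann extension theorem. In general write $x=(x_1,x')$, fix a small closed polydisc $E_1\times E'$ disjoint from $\Delta$, and choose distinct $a_0,a_1,\ldots\in E_1(k)$. Let $G_i(x')$ be the divided difference of $G(\cdot,x')$ at $a_0,\ldots,a_i$. It is defined off a hypersurface and is analytic along lines parallel to the axes. It is bounded by $1$, because $G(\cdot,x')$ extends to an analytic function on $D$ bounded by $1$. By induction $G_i$ extends to $D^{n-1}$, and the Newton series
\[
\sum_{i\geq0}G_i(x')\prod_{j<i}(x_1-a_j)
\]
converges to an analytic function on $D^n$. It equals $G$ at each classical $x\notin\Delta$ such that $(a_j,x')\notin\Delta$ for all $j$. In particular it equals $G$ on $E_1\times E'$, so it does not depend on the $a_j$. For any given $x\notin\Delta$, the $a_j$ can be chosen to satisfy the condition. This proves the claim.

Now let $y\in X$. Take $\pi:\mathcal{M}(\mathcal{A})\to\{|x_i|\leq1\}$ as in Lemma \ref{lem:noether}, with $H$ bounded on its source. Choose a hypersurface $\Delta$ outside which $\pi$ is \'etale. For $b\in\mathcal{A}$, the function
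\[
G_b(w)=\sum_{\pi(x)=w}b(x)H(x)
\]
on $D^n(k)\smallsetminus\Delta$ is bounded. On each $\ell\smallsetminus\Delta$ it is the trace of an analytic function under a finite \'etale map of curves. So it extends analytically to $D^n$.

Let $b_i\in\mathcal{A}$ be a basis of the fraction field of $\mathcal{A}$ over that of the closed polydisc, and let $b_i^*$ be the dual basis for the trace form. The meromorphic function $\sum_i(G_{b_i}\circ\pi)\,b_i^*$ on the neighbourhood $\pi^{-1}(D^n)$ of $y$ agrees with $H$ at the classical points outside a hypersurface. It is therefore bounded, and hence analytic. It agrees with $H$ at the remaining classical points too, by restriction to discs not contained in that hypersurface.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The smooth locus of $X$ is connected, so by Lemma \ref{lem:propagate} the map $\varphi$ is non-degenerate at all its classical points. Proposition \ref{prop:characters} provides characters $(\tau_x,e)$. For a local section $h$ of $\OO_Y$, the function $x\mapsto\tau_x(h(\varphi(x)))$ has absolute value $|h|_\varphi^{1/e}$ and is analytic along curves. It is analytic on the smooth locus by Proposition \ref{prop:curvewise}, and it extends across the singular locus by the Riemann extension theorem. This defines a lift, which is unique because its characters are.

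It remains to show that $\tau_x$ is surjective. Restrict to a small disc $D$, centred at $x=0$, that $\varphi$ does not contract. Choose $f$ vanishing at $\varphi(0)$ such that $F=\Phi(f)$ is nonzero on $D$. For $z\in D(k)$ put $c=f(\varphi(z))$, so that $F(z)=\Phi(c)(z)$. By \eqref{eq:unit},
\[
|F(z)-\tau_0(c)|\leq|z|\,|F(z)|.
\]
For each $r<1$, the set $F(D(r)(k))$ is a neighbourhood of $0$ in $k$. Scaling by $\tau_0(K^\times)$, every $w\in k$ therefore lies within $r|w|$ of $\tau_0(K)$. So $\tau_0(K)$ is dense in $k$. It is also complete, so it equals $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Part (1) follows by restricting the lift to $A$.

In (2), each $\Phi(c)$ with $c\in K$ is constant, because $X$ is proper. In (3), $\Phi(c)$ is constant when $c$ is algebraic over $\Q$, and hence for all $c$ by continuity; also $e=1$, because $\Phi(p)=p$. In both cases $\Phi$ restricts to an isomorphism $\tau:K\to k$ with $|\tau(c)|^e=|c|$.

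Regard $Y$ as a $k$-analytic space through $\tau$, taking $e$-th roots of all absolute values. If $\varphi$ maps an affinoid neighbourhood in $X$ into the interior of one in $Y$, then $\Phi$ gives a $k$-algebra homomorphism between their affinoid algebras. This homomorphism is automatically bounded, and it induces $\varphi$. So $\varphi$ is an analytic morphism. In (2) it is algebraic by GAGA \cite[\S3.4]{Ber90}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
We first show that an open affine map $\varphi$ sends each smooth classical point $x$ to a classical point. Let $f$ be analytic near $\varphi(x)$, with $|f|\leq1$. Identify a small neighbourhood of $x$ with $D^n$, with $x=0$. For $r<1$, the open set $\varphi(D(r)^n)$ contains a classical point. Let $c\in K$ be the value of $f$ there. The modulus $|f-c|_\varphi\leq1$ then has a zero in $D(r)^n$. Extend the ground field so that this zero becomes classical, and apply the Schwarz lemma on the line joining it to $0$. This gives $|f-c|_\varphi(0)\leq r$. Since $r$ is arbitrary, $f(\varphi(x))\in K$. This holds for all $f$, so $\varphi(x)$ is classical.

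Thus $\varphi$ is a tropical morphism on the smooth locus of $X$. It is non-degenerate, because it is open and $\dim Y\geq2$. It has a unique lift there by Theorem \ref{thm:main}, and the lift extends to $X$ by the Riemann extension theorem. If $\varphi$ is a homeomorphism with affine inverse, then the lifts of $\varphi$ and $\varphi^{-1}$ compose, in either order, to lifts of the identity. By uniqueness they are mutually inverse and both exponents are $1$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}\label{ex:swap}
Consider the isometry of $k$ that exchanges the discs $|z|<1$ and $|z-1|<1$ by translation and fixes everything else. It extends to a homeomorphism $\varphi$ of $\A^{1,\an}$ with $|z-c|_\varphi=|z-\varphi^{-1}(c)|$. This is a tropical morphism by Proposition \ref{prop:affine}. By Lemma \ref{lem:disc}, a lift would be the identity on $|z|>1$. It would then fix every polynomial, which is absurd. So non-degeneracy cannot be dropped from Theorem \ref{thm:main}, and Theorem \ref{thm:open} fails in dimension one.
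\end{example}

\begin{example}
Let $X$ be the product of the cusp $y^2=x^3$ with a line. Its normalization $\A^{2,\an}\to X$ is a homeomorphism that preserves completed residue fields. By the argument of Proposition \ref{prop:affine}, the inverse is a tropical morphism. Its unique lift over the smooth locus sends a coordinate to $y/x$, which is not analytic on $X$. So normality cannot be dropped.
\end{example}

\begin{example}
Let $k$ be the completed field of Puiseux series in $s$ over $\C$. The substitution $s^\alpha\mapsto s^\alpha(1+z_1)^\alpha$, fixing $\C$, $z_1$ and $z_2$, defines an automorphism of the ringed space $D^2$ that preserves absolute values and classical points. Its character $\tau_x$ depends on $x$. So a lift need not carry constants to constants, although it does so in Theorem \ref{thm:algebraic}(2) and (3).
\end{example}

\begin{example}
Tilting gives a continuous surjection $(\PP^n_{\C_p^\flat})^{\an}\to(\PP^n_{\C_p})^{\an}$, which is $x\mapsto x^\sharp$ in coordinates \cite{Scholze}. It is open, it preserves classical points, and it pulls an affine function back to one that is locally a $p$-power root of an affine function. It has no lift, since the two fields have different characteristics. So Theorem \ref{thm:main} becomes false if slopes are allowed to lie in $\Z[1/p]$.
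\end{example}

\end{document}
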